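\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\tvr}{\tilde\varrho}
\newcommand{\vu}{{\bf u}}
\newcommand{\vV}{{\bf V}}
\newcommand{\vJ}{{\bf J}}
\newcommand{\vn}{{\bf n}}
\newcommand{\vph}{{\boldsymbol\varphi}}
\newcommand{\Div}{{\rm div}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\K}{{\cal K}}
\newcommand{\R}{\mathbb R}
\newcommand{\St}{\mathbb S}
\newcommand{\Bt}{\mathbb B}
\newcommand{\Id}{\mathbb I}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ov}[1]{\overline{#1}}

\begin{document}

\title{Weak solutions to the Navier--Stokes--Fourier system in time dependent domains with pressure exponent $\gamma>5/4$}
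\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct global-in-time weak solutions for a compressible, viscous and heat conducting fluid in a three-dimensional container with prescribed motion and Navier slip at the wall. The elastic pressure may grow like $\vr^\gamma$ with any $\gamma>5/4$, and the specific heat may be constant. Earlier results for this system need $\gamma>3/2$, even when the container is at rest. The main new tool is a quadratic estimate for the time integral of the momentum flux, obtained from an explicit test function. It is valid up to the moving boundary and rules out concentration of the kinetic energy.
\end{abstract}

{\bf Keywords:} compressible Navier--Stokes--Fourier equations, time-varying domain, slip boundary conditions, low adiabatic exponent

\section{Introduction}

The density $\vr$, velocity $\vu$ and temperature $\vt$ of a viscous, compressible and heat conducting fluid on which no external force acts are governed by
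\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p(\vr,\vt)&=\Div\St,\label{i2}\\
\partial_t(\vr Q(\vt))+\Div(\vr Q(\vt)\vu)-\Delta\K(\vt)&=\St:\nabla\vu-\vt p_\vt(\vr)\Div\vu.\label{i3}
\end{align}
The viscous stress is Newtonian, with constant coefficients $\mu>0$ and $\eta\ge0$,
\[
\St=\St(\nabla\vu)=\mu\Big(\nabla\vu+\nabla^t\vu-\frac23\Div\vu\,\Id\Big)+\eta\,\Div\vu\,\Id .
\]
The pressure is $p=p_e(\vr)+\vt p_\vt(\vr)$ and the specific internal energy is $P_e(\vr)+Q(\vt)$. With $c_v$ the specific heat and $\kappa$ the heat conductivity,
\[
P_e(\vr)=\int_1^\vr\frac{p_e(z)}{z^2}\,dz,\qquad Q(\vt)=\int_0^\vt c_v(z)\,dz,\qquad \K(\vt)=\int_0^\vt\kappa(z)\,dz .
\]

The container is carried by the flow ${\bf X}$ of a given vector field $\vV$. We write
\[
\Omega_t={\bf X}(t,\Omega_0),\qquad \Gamma_t=\partial\Omega_t,\qquad Q_\tau=\{(t,x):0<t<\tau,\ x\in\Omega_t\}.
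\]
The wall is impermeable and thermally insulated, and the fluid slips along it with a friction coefficient $\zeta\ge0$:
\begin{equation}\label{i4}
(\vu-\vV)\cdot\vn=0,\qquad [\St\vn+\zeta(\vu-\vV)]_{\rm tan}=0,\qquad \nabla\vt\cdot\vn=0\quad\mbox{on }\Gamma_t.
\end{equation}
At the initial time we prescribe
\begin{equation}\label{i5}
\vr(0)=\vr_0,\qquad (\vr\vu)(0)=(\vr\vu)_0,\qquad (\vr Q(\vt))(0)=\vr_0Q(\vt_0)\quad\mbox{in }\Omega_0.
\end{equation}

The theory of weak solutions depends on the growth $p_e\sim\vr^\gamma$. For barotropic flows in fixed domains it is due to Lions \cite{Li} for $\gamma\ge9/5$ and to Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} for $\gamma>3/2$. Feireisl \cite{F} treated \eqref{i1}--\eqref{i3} for $\gamma>3/2$. Moving domains with slip were handled in \cite{FKNNS} in the barotropic case, and by Kreml, M\'acha, Ne\v casov\'a and Wr\'oblewska-Kami\'nska \cite{KMNW} for the present problem. Their theorem requires $\gamma>3/2$, a conductivity $\kappa\sim1+\vt^\alpha$ with $\alpha\ge\max\{4,12(\gamma-1)/\gamma\}$, and $c_v\sim1+\vt^{\alpha/2-1}$, which excludes a constant specific heat. The later paper \cite{KMNW2} concerns an entropy formulation with radiation.

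The barotropic threshold $3/2$ was crossed very recently. Hong, Peng and Zhu \cite{HPZ} reach $\gamma>4/3$ on the torus by optimal transport, and remark that their method extends to smooth bounded domains. Liu and Zhang \cite{LZ} reach $\gamma>9/8$ in $\R^3$. They show that a bound on $\vr\vu$ in $L^2_tH^{-1+\sigma}_x$, $\sigma>0$, suffices for compactness, and derive it from a determinant estimate and a covering argument. Both works are restricted to barotropic flows.

We prove existence for \eqref{i1}--\eqref{i5} when $\gamma>5/4$. The hypotheses on $c_v$, $\kappa$ and $p_\vt$ are also weaker than in \cite{KMNW}. To our knowledge, the range $\gamma\le3/2$ is new for \eqref{i1}--\eqref{i3} with general large data in any domain. The range $5/4<\gamma\le4/3$ appears to be new in bounded domains for barotropic flows as well. The proof has the following steps.
\begin{enumerate}
\item We adapt the three-level approximation of \cite{FNP,F} to the moving domain, without penalizing the boundary condition.
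\item We control the work of the wall by the entropy production. This replaces the growth condition on $c_v$ in \cite{KMNW}.
\item We integrate the momentum flux in time, flatten the wall and reflect. The result is a positive tensor with controlled divergence. An explicit test function, linear in this tensor, bounds the interaction of pressure and kinetic energy through the kernel $|x-y|^{-s}$ for every $s<2$.
\item Mass needs a definite time to leave a small ball, and exerts pressure while it stays. This turns the previous estimate into a bound on $\vr|\vu|$ in $L^2_tH^{-1+\sigma}_x$ up to the boundary.
\item We use this bound to pass to the limit. For the density we follow \cite{Li,FNP} in the form given in \cite{LZ}; for the temperature we follow \cite{F}.
\end{enumerate}
The use of positivity of the momentum flux in step 3 goes back to Serre \cite{S1,S2} and is also the starting point of \cite{HPZ,LZ}. Our test function is modelled on the interaction Morawetz estimates \cite{CKSTT}.

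Section \ref{m} contains the hypotheses and the main result. Section \ref{p} introduces the approximate problem and proves all uniform estimates. The limits are taken in Section \ref{s}, and Section \ref{d} discusses consequences and limitations.

\section{Preliminaries}\label{m}

\subsection{Hypotheses}

{\it Elastic pressure.} We assume $p_e\in C[0,\infty)\cap C^1(0,\infty)$, $p_e(0)=0$, and
\begin{equation}\label{h1}
p_e'(\vr)\ge a_1\vr^{\gamma-1}-a_3,\qquad p_e(\vr)\le a_2\vr^\gamma+a_3,\qquad \gamma>\frac54,\quad a_1,a_2,a_3>0.
\end{equation}
{\it Heat conductivity.} We assume $\kappa\in C^2[0,\infty)$ and
\begin{equation}\label{h2}
k_1(1+\vt^\alpha)\le\kappa(\vt)\le k_2(1+\vt^\alpha),\qquad \alpha\ge1+\frac1{3(\gamma-1)},\quad k_1,k_2>0.
\end{equation}
{\it Specific heat.} We assume $c_v\in C^1[0,\infty)$ and
\begin{equation}\label{h3}
0<\underline c\le c_v(\vt)\le\overline c\,(1+\vt)^{a},\qquad 0\le a<\frac{\alpha-1}2 .
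\end{equation}
{\it Thermal pressure.} We assume that $p_\vt\in C[0,\infty)\cap C^1(0,\infty)$ is nondecreasing, $p_\vt(0)=0$, and
\begin{gather}
p_\vt(\vr)\le c(1+\vr^{\gamma_\vt}),\qquad 0\le\frac{\gamma_\vt}{\gamma}<\frac12-\frac1{3(\alpha+1)},\label{h4}\\
\vt p_\vt(\vr)\le c\big(1+\vt+\vr^\gamma+\vr Q(\vt)\big).\label{h5}
\end{gather}

The value $\gamma_\vt=\gamma/3$ is always allowed, and \eqref{h5} is automatic when $\gamma_\vt\le1$. The hypotheses of \cite{KMNW} imply \eqref{h1}--\eqref{h5}. Indeed, there $\gamma_\vt=\gamma/3$, $a=\alpha/2-1$ and $Q(\vt)\ge c\vt^2$, and \eqref{h5} follows from $\vt\vr^{\gamma/3}\le\vr\vt^2+\vr^{2\gamma/3-1}$.

Fix $\Ov\vr\ge1$ with $a_1\Ov\vr^{\gamma-1}\ge2a_3$ and split
\begin{equation}\label{split}
p_e=p_m-p_b,\qquad p_b(\vr)=a_3\min\{\vr,\Ov\vr\},\qquad p_m'(\vr)\ge\frac{a_1}2\vr^{\gamma-1}.
\end{equation}
The potentials $P_m$, $P_b$, $P_\vt$ are defined from $p_m$, $p_b$, $p_\vt$ in the same way as $P_e$.

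\subsection{Weak formulation, main result}

We abbreviate $L^p(0,T;L^q(\Omega_t))$ by $L^pL^q$, and likewise for Sobolev spaces. Densities are extended to $\R^3$ by zero. Functions in $H^1(\Omega_t)$ are extended by a bounded extension operator, with compact support. All test functions below vanish at $t=T$.

The continuity equation is required in the renormalized form
\begin{equation}\label{m1}
\int_{Q_T}b(\vr)(\partial_t\varphi+\vu\cdot\nabla\varphi)+\big(b(\vr)-\vr b'(\vr)\big)\Div\vu\,\varphi=-\int_{\Omega_0}b(\vr_0)\varphi(0)
\end{equation}
for all $\varphi\in C^1(\Ov{Q_T})$. Here $b(\vr)=\vr$, or $b\in C^1[0,\infty)$ with $b(0)=0$ and $b'$ compactly supported. The momentum equation reads
\begin{multline}\label{m2}
\int_{Q_T}\vr\vu\cdot\partial_t\vph+(\vr\vu\otimes\vu+p\,\Id-\St):\nabla\vph\\
=\zeta\int_0^T\!\!\int_{\Gamma_t}(\vu-\vV)\cdot\vph-\int_{\Omega_0}(\vr\vu)_0\cdot\vph(0)
\end{multline}
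for all $\vph\in C^1(\Ov{Q_T};\R^3)$ with $\vph\cdot\vn=0$ on $\Gamma_t$. As in \cite{F,KMNW}, equation \eqref{i3} is replaced by two inequalities. The thermal energy inequality is
\begin{multline}\label{m3}
\int_{Q_T}\vr Q(\vt)(\partial_t\varphi+\vu\cdot\nabla\varphi)+\K(\vt)\Delta\varphi+(\St:\nabla\vu-\vt p_\vt\Div\vu)\varphi\\
\le-\int_{\Omega_0}\vr_0Q(\vt_0)\varphi(0)
\end{multline}
for all $0\le\varphi\in C^2(\Ov{Q_T})$ with $\nabla\varphi\cdot\vn=0$ on $\Gamma_t$. The total energy inequality is
\begin{multline}\label{m4}
\Big[\int_{\Omega_t}\frac12\vr|\vu-\vV|^2+\vr P_e(\vr)+\vr Q(\vt)\Big]_{t=0}^{t=\tau}\\
\le\int_{Q_\tau}\St:\nabla\vV-p\,\Div\vV-\vr(\partial_t\vV+\vu\cdot\nabla\vV)\cdot(\vu-\vV)
\end{multline}
for a.a. $\tau$, where the value at $t=0$ is computed from the data. Testing the continuity equation by $|\vV|^2/2$ turns \eqref{m4} into the form used in \cite{KMNW}.

\begin{Definition}\label{def}
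A triple $(\vr,\vu,\vt)$ with $\vr\ge0$ and $\vt>0$ is a \emph{variational solution} of \eqref{i1}--\eqref{i5} if
\begin{itemize}
\item $\vr\in L^\infty L^\gamma$, $\vr|\vu|^2\in L^\infty L^1$, $\vu\in L^2H^1$, and $(\vu-\vV)\cdot\vn=0$ on $\Gamma_t$;
\item $\vr Q(\vt)\in L^\infty L^1\cap L^2L^{6\gamma/(6+\gamma)}$;
\item $\log\vt,\ \vt p_\vt(\vr)\in L^2(Q_T)$ and $\K(\vt),\ \vr Q(\vt)\vu\in L^1(Q_T)$;
\item relations \eqref{m1}--\eqref{m4} hold.
\end{itemize}
\end{Definition}

For $\gamma>3/2$ these conditions give all the integrability demanded in \cite{KMNW}.

\begin{Theorem}\label{main}
Let $T>0$, let $\Omega_0\subset\R^3$ be a bounded domain of class $C^{2+\nu}$, and let $\vV\in C^1([0,T];C^3_c(\R^3;\R^3))$. Assume \eqref{h1}--\eqref{h5}. Suppose that $0\le\vr_0\in L^\gamma(\Omega_0)$, $\vr_0\not\equiv0$, $(\vr\vu)_0=0$ on $\{\vr_0=0\}$, $\vt_0>0$, and
\[
\int_{\Omega_0}\frac{|(\vr\vu)_0|^2}{\vr_0}+\vr_0Q(\vt_0)+\vr_0|\log\vt_0|<\infty .
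\]
Then problem \eqref{i1}--\eqref{i5} has a variational solution. Moreover,
\[
\vr|\vu|\in L^2(0,T;H^{-1+\sigma}(\R^3))\qquad\mbox{for all }\ 0<\sigma<\frac{4\gamma-5}{4\gamma+2}.
\]
\end{Theorem}

\subsection{Auxiliary facts}

The flow ${\bf X}$ and its spatial inverse ${\bf Z}$ are $C^2$ in $(t,x)$. Hence the constants in the standard inequalities on $\Omega_t$ are uniform in $t$. We use the following facts.

(A) For measurable $A\subset\Omega_t$, the Sobolev--Poincar\'e inequality gives
\[
\|w\|_{L^6}\le c\big(\sup\nolimits_A|w|+|A|^{-1/6}\|\nabla w\|_{L^2}\big).
\]

(B) If $\vr\ge0$, $\int\vr\ge M>0$ and $\int\vr^\gamma\le K$, then by \cite[Theorem 10.17]{FN}
\[
\|\vu\|_{H^1}^2\le c(M,K)\Big(\int\St(\nabla\vu):\nabla\vu+\Big(\int\vr|\vu|\Big)^2\Big).
\]

(C) If $0\le F\in H^{-s}(\R^3)$ is a function and $0\le s\le1$, then $\int F|w|\le\|F\|_{H^{-s}}\|w\|_{H^s}$. Every function dominated by $F$ lies in $H^{-s}$, and its duality with $w$ is a Lebesgue integral. Both claims follow from the positivity of the Bessel kernel.

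(D) Let ${\cal R}_{ij}=\partial_i\partial_j\Delta^{-1}$ and $3<q<\infty$. By \cite[Theorem 10.28]{FN},
\[
\|w{\cal R}_{ij}f-{\cal R}_{ij}(wf)\|_{H^{1-3/q}(\R^3)}\le c\|w\|_{H^1(\R^3)}\|f\|_{L^q(\R^3)} .
\]

(E) Let $f\in L^\infty L^q$, $2\le q<\infty$, and $\vu\in L^2H^1$. If $f_\omega$ denotes spatial mollification, then $\Div(f_\omega\vu)-(\Div(f\vu))_\omega\to0$ in $L^2L^{2q/(q+2)}$ \cite{DL}. In particular, solutions of the continuity equation in $L^\infty L^2$ are renormalized.

\section{Approximation}\label{p}

\subsection{Approximate problem -- weak formulation}

Fix $\beta\ge\max\{6,\gamma\}$, and let $0<\delta\le1/2$ and $0\le\ep\le1$. The function $\vr_V=\det\nabla{\bf Z}$ is bounded above and away from zero, and $\partial_t\vr_V+\Div(\vr_V\vV)=0$. Put
\begin{gather*}
p_\delta=p+\delta(\vr+\vr^\beta),\qquad \St_\delta=\St+\delta\,\Div\vu\,\Id,\\
\vJ=\vr\vu-\ep\nabla\vr,\qquad\tvr=\vr+\delta\vr_V,\qquad\tilde\vJ=\vJ+\delta\vr_V\vV .
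\end{gather*}
We consider the system
\begin{align}
\partial_t\vr+\Div\vJ&=0,\label{p1}\\
\partial_t(\vr\vu)+\Div(\vu\otimes\vJ)+\nabla p_\delta&=\Div\St_\delta,\label{p2}\\
\partial_t(\tvr Q(\vt))+\Div(Q(\vt)\tilde\vJ)-\Delta\K(\vt)&=(1-\delta)\St_\delta:\nabla\vu-\vt p_\vt\Div\vu,\label{p3}
\end{align}
with \eqref{i4} for $\St_\delta$ and with $\ep\nabla\vr\cdot\vn=0$ on $\Gamma_t$.

The data $\vr_{0,\delta}>0$, $\vt_{0,\delta}>0$ and $\vu_{0,\delta}-\vV(0)$ are smooth. Near $\Gamma_0$ the first two are constant and the third is zero. Approximating first the velocity and the temperature, and then the density, we arrange the following as $\delta\to0$:
\begin{itemize}
\item $\vr_{0,\delta}\to\vr_0$ in $L^\gamma$, $\delta\int\vr_{0,\delta}^\beta\to0$, and $\sqrt{\vr_{0,\delta}}\,\vu_{0,\delta}\to(\vr\vu)_0/\sqrt{\vr_0}$ in $L^2$;
\item $\tvr_{0,\delta}Q(\vt_{0,\delta})\to\vr_0Q(\vt_0)$ in $L^1$, $\vt_{0,\delta}\to\vt_0$ a.e. on $\{\vr_0>0\}$, and $\int\tvr_{0,\delta}|\log\vt_{0,\delta}|\le c$.
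\end{itemize}

Let $h\in C^1[0,\infty)$ be nonnegative, nonincreasing and compactly supported. Set $Q_h=\int_0^\vt c_vh$ and $\K_h=\int_0^\vt\kappa h$. The renormalized form of \eqref{p3} is
\begin{multline}\label{p4}
\int_{Q_T}\tvr Q_h\partial_t\varphi+(Q_h\tilde\vJ-\nabla\K_h)\cdot\nabla\varphi+h(\vt)\big((1-\delta)\St_\delta:\nabla\vu-\vt p_\vt\Div\vu\big)\varphi\\
-\int_{Q_T}h'(\vt)\kappa(\vt)|\nabla\vt|^2\varphi\le-\int_{\Omega_0}\tvr_{0,\delta}Q_h(\vt_{0,\delta})\varphi(0)
\end{multline}
for $0\le\varphi\in C^1(\Ov{Q_T})$. The energy inequality is
\begin{equation}\label{p5}
{\cal E}(\tau)\le{\cal E}(0)+\int_{Q_\tau}W\quad\mbox{for a.a. }\tau,
\end{equation}
where
\begin{align*}
{\cal E}&=\int_{\Omega_t}\frac12\vr|\vu-\vV|^2+\vr P_m(\vr)+\delta\Big(\vr\log\vr+\frac{\vr^\beta}{\beta-1}\Big)+\tvr Q(\vt),\\
W&=\St_\delta:\nabla\vV-p_\delta\Div\vV-p_b(\vr)\Div\vu-(\vr\partial_t\vV+\vJ\cdot\nabla\vV)\cdot(\vu-\vV).
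\end{align*}

\begin{Definition}
An \emph{$(\ep,\delta)$-solution} is a triple with $\vr,\vt\ge0$, ${\cal E}\in L^\infty(0,T)$, $\ep\nabla\vr\in L^2(Q_T)$, $\vu\in L^2H^1$, $(\vu-\vV)\cdot\vn=0$ on $\Gamma_t$, and $(1+\vt)^{\ell/2}\in L^2H^1$ for all $\ell<\alpha+1$. It satisfies \eqref{p1} and \eqref{p2} weakly, with the test functions of \eqref{m1} and \eqref{m2}, together with \eqref{p4} and \eqref{p5}.
\end{Definition}

We start from Galerkin approximations, with $\ep>0$. Choose linearly independent fields $\hat{\bf w}_k$ whose span is dense in the space of $C^1(\Ov\Omega_0)$ fields tangent to $\Gamma_0$. The fields ${\bf w}_k=(\nabla{\bf X}\,\hat{\bf w}_k)\circ{\bf Z}$ are $C^1$ and tangent to $\Gamma_t$. We seek $\vu=\vV+\sum_{k\le N}c_k(t){\bf w}_k$, with initial value converging to $\vu_{0,\delta}$ in $C^1$ as $N\to\infty$. Equation \eqref{p2} is tested by ${\bf w}_1,\dots,{\bf w}_N$, while \eqref{p1} and \eqref{p3} are solved exactly.

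After the change of variables ${\bf X}$, the two scalar equations have $C^1$ principal coefficients and conormal boundary conditions on $\Gamma_0$. The standard construction \cite[Section 3.4]{FN} therefore applies, as we now recall.

For given continuous $c_k$, equation \eqref{p1} is linear and uniformly parabolic. Its solution has $\partial_t\vr,\nabla^2\vr\in L^q$ for all $q<\infty$, and it lies between two positive constants depending on $\int\|\Div\vu\|_{L^\infty}dt$. For $w=\K(\vt)$, equation \eqref{p3} takes the form
\[
A(t,x,w)(\partial_tw+{\bf b}\cdot\nabla w)-\Delta w=F(t,x,w)
\]
with bounded ${\bf b}$. Since $c_v\ge\underline c$, the temperatures $(Ce^{Ct})^{\pm1}$ are barriers for large $C$. We may thus truncate $A$ and $F$. The estimate obtained by testing with the time derivative and Schauder's theorem then give a solution with $\partial_tw,\nabla^2w\in L^2$. It is unique by $L^1$-contraction and hence depends continuously on the $c_k$.

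A second application of Schauder's theorem gives the $c_k$ on a short time interval. The bounds \eqref{p7} below, with (B), control $\int\|\nabla\vu\|_{L^\infty}dt$ for fixed $N$, so the solution extends to $[0,T]$. It satisfies \eqref{p4} with equality, because $\partial_t\tvr+\Div\tilde\vJ=0$.

We shall let the parameters go to their limits in this order:
\begin{center}
(I) $N\to\infty$;\qquad (II) $\ep\to0$;\qquad (III) $\delta\to0$.
\end{center}
Sequence (II) consists of limits of (I), and sequence (III) of limits of (II). Section \ref{s} shows that these limits are $(\ep,\delta)$-solutions and $(0,\delta)$-solutions, respectively. Constants below are uniform along the sequence considered. In (I) and (II) they may depend on $\delta$.

\subsection{Energy inequality and uniform bounds}

\begin{Lemma}\label{energy}
Along each of the three sequences,
\begin{equation}\label{p6}
E(t):=1+\int_{\Omega_t}\vr|\vu|^2+\vr^\gamma+\delta\vr^\beta+\tvr Q(\vt)\le c\quad\mbox{for a.a. }t.
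\end{equation}
Along {\rm (III)}, in addition, $\vt>0$ a.e. and $\|\log\vt\|_{L^2H^1}\le c$.
\end{Lemma}

\begin{proof}
For a Galerkin solution we test \eqref{p2} by $\vu-\vV$ and add the balances of potential and thermal energy. This gives
\[
\frac{d{\cal E}}{dt}+\int_{\Omega_t}\Big(\delta\St_\delta:\nabla\vu+\ep\frac{p_m'+\delta+\delta\beta\vr^{\beta-1}}\vr|\nabla\vr|^2\Big)+\zeta\int_{\Gamma_t}|\vu-\vV|^2=\int_{\Omega_t}W,
\]
and in particular \eqref{p5}. By \eqref{h5} and $\tvr Q\ge c\delta\vt$ we have $\int|p_\delta|\le c(\delta)E$. The terms of $W$ containing $\St_\delta$, $p_b\Div\vu$ and $\ep\nabla\vr$ are absorbed on the left, up to $c(\delta)E$. Gronwall's lemma yields \eqref{p6} and
\begin{equation}\label{p7}
\int_{Q_T}\St_\delta:\nabla\vu+\ep(1+\vr^{\beta-2})|\nabla\vr|^2\le c(\delta).
\end{equation}
These bounds do not depend on $N$ or $\ep$, so sequence (II) inherits them.

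Now let $\ep=0$. By (E),
\begin{equation}\label{p8}
\int_{Q_\tau}p_b\Div\vu=-\Big[\int_{\Omega_t}\vr P_b(\vr)\Big]_0^\tau,\qquad
\int_{Q_\tau}p_\vt\Div\vu=-\Big[\int_{\Omega_t}\vr P_\vt(\vr)\Big]_0^\tau .
\end{equation}
The first expression is bounded, since mass is conserved and $|\vr P_b|\le c(1+\vr)$. Also $\vr P_\vt\ge-c$.

If $\varphi$ depends only on $t$, monotone approximation removes the requirement in \eqref{p4} that $h$ have compact support. Take $h=1/(\omega+\vt)$, and subtract the constant $Q_h(1)$ using the conservation of $\int\tvr$. As $\omega\to0$, all terms of indefinite sign stay bounded, so $\vt>0$ a.e. The function $\int_1^\vt c_v(z)z^{-1}dz$ is at most $\frac12Q(\vt)+c$, and at most $\underline c\log\vt$ when $\vt<1$. With \eqref{p8} we obtain the entropy bound
\begin{equation}\label{p9}
{\cal P}(\tau)+\underline c\int_{\Omega_\tau}\tvr\log^-\vt\le c+\frac12\int_{\Omega_\tau}\tvr Q(\vt),\qquad
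{\cal P}(\tau)=\int_{Q_\tau}\frac{\St_\delta:\nabla\vu}{2\vt}+\frac{\kappa|\nabla\vt|^2}{\vt^2}.
\end{equation}

Since $\int\vr\vt\le cE$, the set $A=\{\vt\le CE\}$ carries half of the mass for a suitable $C$. By H\"older's inequality, $|A|\ge cE^{-1/(\gamma-1)}$. Apply (A) to $\vt^{\alpha/2}$ and use Young's inequality. For any $\omega>0$,
\begin{equation}\label{p10}
\int_{\Omega_t}\vt\le cE+cE^{\frac1{3\alpha(\gamma-1)}}\|\nabla\vt^{\alpha/2}\|_{L^2}^{2/\alpha}\le\omega\|\nabla\vt^{\alpha/2}\|_{L^2}^2+c(\omega)E,
\end{equation}
because $3(\alpha-1)(\gamma-1)\ge1$. Moreover $|\St_\delta|\le\omega\,\St_\delta:\nabla\vu/\vt+c(\omega)\vt$. Hence \eqref{p5}, \eqref{h5} and \eqref{p10} give
\[
{\cal E}(\tau)\le c+c\int_0^\tau E\,dt+c\int_{Q_\tau}(\vt+|\St_\delta|)\le c+c\int_0^\tau E\,dt+{\cal P}(\tau).
\]
We insert \eqref{p9} and absorb $\frac12\int\tvr Q$. Gronwall's lemma gives \eqref{p6} uniformly in $\delta$. Finally, \eqref{p9} now bounds $\nabla\log\vt$ in $L^2(Q_T)$ and $\vr\log\vt$ in $L^\infty L^1$, and (A) gives the last claim.
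\end{proof}

\begin{Lemma}\label{temp}
Along each of the three sequences, for every $\ell<\alpha+1$ and for some $q_0>2$,
\begin{equation}\label{p11}
\|\vu\|_{L^2H^1}+\|(1+\vt)^{\ell/2}\|_{L^2H^1}+\|Q(\vt)\|_{L^2H^1}+\|\vt p_\vt(\vr)\|_{L^{q_0}(Q_T)}\le c .
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{h2}--\eqref{h4} we may assume that $\ell>\max\{2,\alpha\}$, $\ell\ge2a+2$ and $\frac1{3\ell}+\frac{\gamma_\vt}\gamma<\frac12$. Let $\Lambda=\|\vt p_\vt\|_{L^2(Q_T)}$, which is finite. Use \eqref{p4} with $\varphi=\varphi(t)$, first for $h=1$ and then for $h=(1+\vt)^{\ell-\alpha-1}$. By \eqref{p6},
\[
\int_{Q_T}\St:\nabla\vu+|\nabla(1+\vt)^{\ell/2}|^2\le c\big(1+\Lambda\|\nabla\vu\|_{L^2(Q_T)}\big).
\]
By (A) and (B), the first two norms in \eqref{p11} are at most $c(1+\Lambda)$. On the other hand, for some $q_0>2$, H\"older's inequality gives
\[
\Lambda\le c\|\vt p_\vt\|_{L^{q_0}(Q_T)}\le c\|1+\vt\|_{L^\ell L^{3\ell}}\le c(1+\Lambda)^{2/\ell}.
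\]
As $\ell>2$, we get $\Lambda\le c$. The bound on $Q(\vt)$ follows from $\ell\ge2a+2$.
\end{proof}

A constant may be added to the pressure in \eqref{p2}, since the test functions are tangential. We fix it so that
\begin{equation}\label{Pi}
\Pi:=p_\delta+{\rm const}\ge c(1+\vr^\gamma).
\end{equation}
By the two lemmas, $\Pi$ is bounded in $L^\infty L^1+L^{q_0}(Q_T)$.

\subsection{Kinetic energy estimates}

We begin with a time-independent lemma.

\begin{Lemma}\label{tensor}
Let $\Bt$ be an integrable field of symmetric matrices on $\R^3$, supported in a ball $K$. Suppose that $\Bt\ge\pi\Id$ for a function $\pi\ge0$, and that
\begin{equation}\label{k1}
\Big|\int\Bt:\nabla\phi\Big|\le C_0\big(\|\phi\|_{L^\infty(K)}+\|\nabla\phi\|_{L^2(K)}\big)\quad\mbox{for all }\phi\in C^1(\R^3;\R^3).
\end{equation}
Then, for $3/2<s<2$,
\begin{equation}\label{k2}
\iint\frac{\pi(x)\,\tr\Bt(y)}{|x-y|^s}\,dx\,dy\le c(s,K)\,C_0^2 .
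\end{equation}
\end{Lemma}

\begin{proof}
Write $z=x-y$, and let $0<\omega\le1$. For $y\in K$ and $0\le\lambda<1$, the field $\phi(x)=z(|z|^2+\omega^2)^{-\lambda/2}$ satisfies $\nabla\phi\ge(1-\lambda)(|z|^2+\omega^2)^{-\lambda/2}\Id$. Its norms in \eqref{k1} are bounded uniformly in $y$ and $\omega$. Hence
\begin{equation}\label{k3}
\sup_{y\in K}\int\frac{\tr\Bt(x)}{|x-y|^\lambda}\,dx\le c(\lambda,K)\,C_0\qquad(0\le\lambda<1).
\end{equation}

Now let $g(\tau)=(\tau+\omega^2)^{-s/2}$ and
\begin{equation}\label{k4}
\phi(x)=\int g(|z|^2)\big(z\,\tr\Bt(y)-\Bt(y)z\big)\,dy .
\end{equation}
By \eqref{k3} with $\lambda=s-1$ we have $\|\phi\|_{L^\infty(K)}\le cC_0$. Further, $|\nabla\phi|\le c\,|\cdot|^{-s}*\tr\Bt$ and $|\cdot|^{-s}*|\cdot|^{-s}=c\,|\cdot|^{3-2s}$. So \eqref{k3} with $\lambda=2s-3$ gives $\|\nabla\phi\|_{L^2}\le cC_0$. Thus $\int\Bt:\nabla\phi\le cC_0^2$.

The expression $\int\Bt:\nabla\phi$ is a double integral whose integrand is bilinear in $\Bt(x)$ and $\Bt(y)$. For $\Bt(x)=e\otimes e$ and $\Bt(y)=f\otimes f$, the integrand equals
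\[
g\,|e\times f|^2+2g'\,\big((e\cdot z)^2|f|^2-(e\cdot f)(e\cdot z)(f\cdot z)\big).
\]
Symmetrization in $x$ and $y$ replaces it by
\[
g\,|e\times f|^2+g'\,\big|(e\cdot z)f-(f\cdot z)e\big|^2=g\,|e\times f|^2+g'\,|z\times(e\times f)|^2 .
\]
This is at least $(1-s/2)\,g\,|e\times f|^2$, since $-|z|^2g'\le\frac s2g$. Decompose $\Bt(x)=\sum e_i\otimes e_i$ and $\Bt(y)=\sum f_j\otimes f_j$. Then
\[
\sum_{i,j}|e_i\times f_j|^2=\Bt(x):\big(\tr\Bt(y)\,\Id-\Bt(y)\big)\ge2\pi(x)\,\tr\Bt(y),
\]
because the matrix in parentheses is nonnegative. Letting $\omega\to0$ proves \eqref{k2}.
\end{proof}

\begin{Proposition}\label{kinetic}
Let $0<\sigma<\frac{4\gamma-5}{4\gamma+2}$. Along {\rm (III)},
\begin{equation}\label{k5}
\int_0^T\!\!\iint\frac{\vr(t,x')\,(\vr|\vu|^2)(t,x)}{|x-x'|^{1+2\sigma}}\,dx\,dx'\,dt\le c,
\end{equation}
and consequently
\begin{equation}\label{k6}
\big\|\vr|\vu|\big\|_{L^2(0,T;H^{-1+\sigma}(\R^3))}\le c .
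\end{equation}
\end{Proposition}

\begin{proof}
\emph{Step 1: coordinates.} Near a point of $\Gamma_0$, choose a $C^2$ diffeomorphism $\Psi$ that maps $\Omega_0$ locally onto $\{z_3>0\}$, and put $\tilde Y=\Psi\circ{\bf Z}$. For $j=1,2$, the restriction $c_j$ of $\nabla\tilde Y_j\cdot\nabla\tilde Y_3/|\nabla\tilde Y_3|^2$ to the boundary is a $C^1$ function of $(t,z')=(t,z_1,z_2)$. Extend it to an element of $C^1_c(\R^3)$.

With a mollifier $\theta_\omega$ in the variables $(t,z')$, set $F_j(t,z)=z_3\,(c_j*\theta_{z_3})(t,z')$. Each first derivative of $F_j$ is a convolution of $c_j$ with a smooth kernel at scale $z_3$. Hence $F_j$ is $C^2$ up to $z_3=0$, where $F_j=0$ and $\partial_3F_j=c_j$. Define
\[
Y_j=\tilde Y_j-F_j(t,\tilde Y)\quad(j=1,2),\qquad Y_3=\tilde Y_3 .
\]
For small $z_3$, the map $z'\mapsto z'-F(t,z',z_3)$ is a small Lipschitz perturbation of the identity. After shrinking the neighbourhood, $Y$ is therefore $C^2$ in $(t,x)$ and bi-Lipschitz in $x$, uniformly for $t\in[0,T]$. It takes values in $\{y_3\ge0\}$, and
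\begin{equation}\label{k7}
Y_3=0,\qquad\nabla Y_1\cdot\nabla Y_3=\nabla Y_2\cdot\nabla Y_3=0\quad\mbox{on }\Gamma_t .
\end{equation}
Near an interior point we take for $Y$ a translate of ${\bf Z}$ with $Y_3>0$.

To each chart we attach a cut-off $\chi=\chi_0\circ{\bf Z}$, $0\le\chi\le1$, supported in its domain. We can select finitely many charts so that any two sufficiently close points of $\Omega_t$ lie in a common set $\{\chi=1\}$. Fix one of them.

\emph{Step 2: the time-integrated tensor.} Put $D=\partial_t+\vu\cdot\nabla$ and $v=DY$. Define densities $\pi$ and $\Bt^+$ on $\{y_3>0\}$ by
\[
\int\pi f=\int_{Q_T}\chi^2\Pi\,f(Y),\qquad
\int\Bt^+_{ij}f=\int_{Q_T}\chi^2\big(\vr v_iv_j+\Pi\,\nabla Y_i\cdot\nabla Y_j\big)f(Y).
\]
Then $\Bt^+\ge c\pi\Id$. By \eqref{Pi}, $\tr\Bt^+$ also dominates the push-forward of $c\chi^2\vr|\vu|^2\,dx\,dt$.

Let $\phi\in C^1(\R^3;\R^3)$ with $\phi_3=0$ on $\{y_3=0\}$. Set
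\[
\vph=\chi^2\sum_i\phi_i(Y)\nabla Y_i,\qquad\varphi=\chi^2\sum_i\phi_i(Y)\partial_tY_i .
\]
By \eqref{k7}, $\vph$ is tangential. We test the momentum equation by $\vph$ and the continuity equation by $\varphi$, and add. Pointwise,
\begin{multline*}
\vr(D\varphi+\vu\cdot D\vph)+\Pi\,\Div\vph\\
=\chi^2\sum_{i,j}\partial_j\phi_i(Y)\big(\vr v_iv_j+\Pi\,\nabla Y_i\cdot\nabla Y_j\big)+O\big(|\phi(Y)|\,(\vr+\vr|\vu|^2+\Pi)\big).
\end{multline*}
The remainder, the friction and the terms at $t=0$ and $t=T$ are bounded by $c\sup|\phi|$. The viscous term is bounded by $c(\sup|\phi|+\|\nabla\phi\|_{L^2})$. All these norms are taken over a fixed ball $K$ centred at the origin.

Let $R={\rm diag}(1,1,-1)$ and $\Bt(y)=\Bt^+(y)+R\,\Bt^+(Ry)R$. For an arbitrary $\phi$, the field $\phi^s(y)=\phi(y)+R\phi(Ry)$ has $\phi_3^s=0$ on $\{y_3=0\}$, and $\int\Bt:\nabla\phi=\int\Bt^+:\nabla\phi^s$. Hence $\Bt$ satisfies \eqref{k1}. By Lemma \ref{tensor}, for $3/2<s<2$ and $0<r\le1$,
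\begin{equation}\label{k8}
\int\tr\Bt^+\le c,\qquad\int\Big(\int_{B_{2r}(y)}\pi\Big)\tr\Bt^+(y)\,dy\le cr^s .
\end{equation}

\emph{Step 3: residence time.} Let $0\le\theta\le1$ be smooth, equal to one on $B_1$ and supported in $B_2$. For $y\in\R^3$ put
\[
\psi=\chi\,\theta\Big(\frac{Y-y}r\Big),\qquad M(t)=\int_{\Omega_t}\vr\psi^2,\qquad M_r^*(y)=\max_{[0,T]}M .
\]
Since $|D\psi|\le c(1+|\vu|)/r$, the continuity equation and \eqref{p6} give
\[
|M'|\le2\int\vr\psi|D\psi|\le\frac cr\sqrt M .
\]
Thus $\sqrt M$ is Lipschitz with constant $c/r$. As $M_r^*\le c$, it follows that $M\ge M_r^*/4$ on a time interval of length at least $cr\sqrt{M_r^*}$. By H\"older's inequality and \eqref{Pi}, $M^\gamma\le cr^{3\gamma-3}\int\psi^2\Pi$. Integrating over this interval, we find
\[
M_r^*(y)^{\gamma+1/2}\le cr^{3\gamma-4}\int_{B_{2r}(y)}\pi .
\]
Together with \eqref{k8} and H\"older's inequality, this yields
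\[
\int M_r^*(y)\,\tr\Bt^+(y)\,dy\le cr^{\lambda},\qquad\lambda=\frac{s+3\gamma-4}{\gamma+1/2}.
\]

\emph{Step 4: conclusion.} As $s\uparrow2$, the exponent $\lambda$ tends to $1+\frac{4\gamma-5}{2\gamma+1}$. We fix $s$ so that $\lambda>1+2\sigma$. Summing over the charts, we get for all small $r$
\[
\int_0^T\!\!\iint_{|x-x'|<r}\vr(t,x')\,(\vr|\vu|^2)(t,x)\,dx\,dx'\,dt\le cr^\lambda .
\]
Dyadic summation gives \eqref{k5}. The Riesz kernel of the $\dot H^{-1+\sigma}$ norm is a multiple of $|x-x'|^{-1-2\sigma}$, so \eqref{k6} follows from $2|\vu(x)||\vu(x')|\le|\vu(x)|^2+|\vu(x')|^2$.
\end{proof}

Along (I) and (II), the momentum is bounded in $L^2L^3$ because $\beta\ge6$. Thus \eqref{k6} holds there with $\sigma=1$.

\begin{Lemma}\label{equi}
Along each of the three sequences, $\vr|\vu|^2$ is equi-integrable in $Q_T$.
\end{Lemma}

\begin{proof}
By (C), interpolation and $\|(|\vu|-k)_+\|_{L^2}\le k^{-2}\|\vu\|_{L^6}^3$,
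\[
\int_{\{|\vu|>2k\}}\vr|\vu|^2\le2\int\vr|\vu|(|\vu|-k)_+\le ck^{-2\sigma}\big\|\vr|\vu|\big\|_{H^{-1+\sigma}}\|\vu\|_{H^1}^{1+2\sigma}.
\]
The times at which $\|\vu\|_{H^1}\le L$ therefore contribute at most $c(L)k^{-2\sigma}$. The other times have measure at most $cL^{-2}$, and there we use \eqref{p6}. On $\{|\vu|\le2k\}$ the claim follows from the $L^\gamma$ bound on $\vr$.
\end{proof}

\subsection{Pressure estimates}

In this subsection we consider (II) and (III). Let $\xi\in C_c^\infty(Q_T)$, $\xi\ge0$, and $q>3/\sigma$. Suppose that $f\in L^\infty L^q$ and $g\in L^2L^{2q/(q+2)}$ vanish outside the support of $\xi$, that $p_\delta f\in L^1$, and that
\begin{equation}\label{q1}
\partial_tf+\Div(f\vu)=g+\ep\,\Div(\xi\nabla\vr).
\end{equation}
Put $\Phi=\nabla\Delta^{-1}f$, $\Ov\mu=\frac43\mu+\eta+\delta$, and
\[
G_i=\sum_j\big(u_j{\cal R}_{ij}f-{\cal R}_{ij}(u_jf)\big)+\partial_i\Delta^{-1}g .
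\]
Testing the momentum equation by $\xi\Phi$ gives
\begin{multline}\label{q2}
\int_{Q_T}\xi(p_\delta-\Ov\mu\,\Div\vu)f=-\int_{Q_T}\xi\vr\vu\cdot G+2\mu\int_{Q_T}\vu\cdot(f\nabla\xi-\nabla\Phi\nabla\xi)\\
-\int_{Q_T}\Phi\cdot\big(\vr\vu\,\partial_t\xi+(\vr\vu\otimes\vu+p_\delta\Id-\St_\delta)\nabla\xi\big)+O(\sqrt\ep).
\end{multline}
The last term collects the integrals with $\ep\nabla\vr$ and is estimated by \eqref{p7}.

By (D) and the Sobolev embedding, $G$ is bounded in $L^2H^{1-3/q}_{\rm loc}$. So the first integral on the right is controlled by \eqref{k6}. The field $\Phi$ is bounded in $L^\infty W^{1,q}_{\rm loc}$, hence uniformly, and this controls the other integrals.

To justify \eqref{q2}, use first the mollified function $f_\omega$. By (E), it solves \eqref{q1} with a right-hand side that converges as $\omega\to0$. The bounds just given allow us to pass to the limit on the right of \eqref{q2}. On the left we use that either $f$ is bounded, or $f$ and $p_\delta$ lie in dual Lebesgue spaces; one of these holds in each application below. This argument also applies to a limit system in which $p_\delta$ is replaced by its weak limit, provided \eqref{k6} holds. This treatment of the inertial terms is that of \cite[Section 2]{LZ}.

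\begin{Lemma}\label{pressure}
Along {\rm (II)} and {\rm (III)} we have $\int_{Q_T}\xi^2\Pi\,\vr^\lambda\le c(\xi)$, with $\lambda=1$ in {\rm (II)} and some $\lambda>0$ in {\rm (III)}. The pressures $p_\delta$ are equi-integrable in $Q_T$. Along {\rm (III)}, $\delta\vr^\beta\to0$ in $L^1(Q_T)$.
\end{Lemma}

\begin{proof}
In (II) take $f=\xi\vr$ and $q=\beta$ in \eqref{q2}. This is allowed since $\vr\in L^{5\beta/3}(Q_T)$ for fixed $\ep$, by \eqref{p6} and \eqref{p7}. The resulting bound shows that the members of (III) have $\vr\in L^{\beta+1}_{\rm loc}$.

In (III) take $f=\xi b(\vr)$, with $b(\vr)=(1+\vr)^\lambda-1$ and $\lambda=\min\{1,\gamma/q\}$. Then
\[
g=b(\vr)D\xi+\xi\big(b(\vr)-\vr b'(\vr)\big)\Div\vu
\]
is bounded in $L^2L^{2q/(q+2)}$. In both cases \eqref{q2} gives the first claim.

Near the wall we use a test function with unbounded divergence, a device taken from \cite{K}. Let $d_0\in C^2(\Ov\Omega_0)$ be positive in $\Omega_0$, with $d_0=0$ and $\nabla d_0\ne0$ on $\Gamma_0$. Then $d=d_0\circ{\bf Z}$ satisfies $\partial_td=-\vV\cdot\nabla d$. Take
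\[
\vph=\big((d+\omega)^{5/6}-\omega^{5/6}\big)\nabla d,\qquad w=\tfrac56(d+\omega)^{-1/6}.
\]
Up to integrable terms that are bounded uniformly in $\omega$, the expression $\vr\vu\cdot D\vph+\Pi\,\Div\vph$ equals
\[
w\vr\,(\vu\cdot\nabla d)\big((\vu-\vV)\cdot\nabla d\big)+w\Pi|\nabla d|^2\ge w\Pi|\nabla d|^2-cw\vr .
\]
The weight $w$ is bounded in $L^\infty L^5$. This controls $w\vr$, the viscous term, and the term with $\ep\nabla\vr$. Letting $\omega\to0$ gives $\int_{Q_T}\Pi|\nabla d|^2d^{-1/6}\le c$.

The integral of $\Pi$ over a thin layer at the wall is thus uniformly small. The same holds near $t=0$ and $t=T$, by the bound stated after \eqref{Pi}. In the interior, the first claim controls the set $\{\vr>k\}$, while $\Pi\le c(k)(1+\vt)$ on its complement. The last two claims follow.
\end{proof}

\section{Singular limits}\label{s}

Let $(\vr_n,\vu_n,\vt_n)$ be one of the three sequences. We pass to subsequences freely, and a bar denotes a weak limit.

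By the continuity equation, $\vr_n\to\vr$ in $C_{\rm weak}([0,T];L^\gamma(\R^3))$. As $\gamma>6/5$, the convergence is strong in $L^2H^{-1}$. Also $\vu_n\rightharpoonup\vu$ in $L^2H^1$, so the impermeability condition is preserved and $\vr_n\vu_n\rightharpoonup\vr\vu$. The bound \eqref{k6} passes to the limit by (C).

In (II) and (III), the momentum equation bounds $\partial_t(\vr_n\vu_n)$ in $L^1H^{-3}$ locally in $Q_T$. By \eqref{k6} and the Aubin--Lions--Simon lemma \cite{Si},
\begin{equation}\label{s1}
\vr_n\vu_n\to\vr\vu\quad\mbox{in }L^2H^{-1+\sigma'}\mbox{ locally in }Q_T,\qquad0\le\sigma'<\sigma .
\end{equation}
In (I), each function $t\mapsto\int\vr_n\vu_n\cdot{\bf w}_k$ is bounded in $BV$. Together with the bound in $L^\infty L^{2\beta/(\beta+1)}$, this gives \eqref{s1} for $\sigma'=0$. In all cases, (C) and Lemma \ref{equi} now yield
\begin{equation}\label{s2}
\vr_n\vu_n\otimes\vu_n\rightharpoonup\vr\vu\otimes\vu\quad\mbox{in }L^1(Q_T).
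\end{equation}

\subsection{Strong convergence of temperature}

Let $\tvr$ be the limit of $\tvr_n$. It is positive in (I) and (II), and equals $\vr$ in (III). Fix $h$ as in \eqref{p4}. The functions $z_n=Q_h(\vt_n)$ and $z_n^2$ are bounded in $L^\infty(Q_T)\cap L^2H^1$.

By \eqref{p4}, $\partial_t(\tvr_nz_n)$ is a nonnegative measure plus terms bounded in $L^1H^{-3}_{\rm loc}$. Testing with a cut-off shows that the measure is locally bounded too. Hence $\tvr_nz_n\to\tvr\,\Ov z$ strongly in $L^2H^{-1}_{\rm loc}$. Computing the limit of $\tvr_nz_n^2$ in two ways gives $\tvr\,\Ov{z^2}=\tvr\,\Ov z^2$. Thus $z_n$ converges strongly on $\{\tvr>0\}$.

Choose $h=h_k$ increasing in $k$, with $h_k=1$ on $[0,k]$. Since $\vt_n$ is bounded in $L^1$, we conclude that
\begin{equation}\label{s3}
\vt_n\to\vt\quad\mbox{a.e. on }\{\tvr>0\}.
\end{equation}
On $\{\vr=0\}$ we have $\vr_n\to0$ in $L^1$. By \eqref{p6} and \eqref{p11}, also $\vr_n\vu_n\to0$ in $L^1$ and $\vt_np_\vt(\vr_n)\to0$ in $L^2$ on this set.

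\subsection{Pointwise convergence of density}

In (I), estimate \eqref{p7} and the Aubin--Lions lemma give $\vr_n\to\vr$ in $L^q(Q_T)$ for $q<5\beta/3$.

In (II) and (III), let $\langle\cdot\rangle$ denote the average with respect to the Young measure of $\vr_n$, with variable $z$, and let $\Cov$ be the corresponding covariance. By Lemma \ref{pressure} and \eqref{s3}, the weak limit of the pressure is $\langle p_\delta(z,\vt)\rangle$, where $\delta=0$ in (III). Let $T_k$ be smooth, concave and nondecreasing, with $T_k(z)=z$ for $z\le k$ and $T_k$ constant for $z\ge3k$.

Use \eqref{q2} with $f_n=\xi b(\vr_n)$, where $b(z)=z$ in (II) and $b=T_k$ in (III). By \eqref{q1}, $f_n\to\Ov f$ in $C_{\rm weak}([0,T];L^q)$. Therefore $\Phi_n$ converges locally uniformly, and $f_n$ and $\nabla\Phi_n$ converge strongly in $L^2H^{-1}_{\rm loc}$. Their products with $\vu_n$ converge to the products of the limits. In particular, $(\Ov f,\Ov g)$ solves \eqref{q1} with $\ep=0$, and $G_n$ converges weakly in $L^2H^{1-3/q}_{\rm loc}$ to the field built from $\Ov f$, $\Ov g$ and $\vu$.

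By \eqref{s1} with $\sigma'=3/q$ and by \eqref{s2}, the right-hand side of \eqref{q2} converges to the same expression for the limit system. So the left-hand sides converge as well. In (II) we apply Fatou's lemma to $\Pi_n\vr_n$. All parts of the pressure other than $-p_b$ are nondecreasing in $z$, and we arrive at the effective viscous flux inequality
\begin{equation}\label{s4}
\Ov\mu\,\big(\Ov{b(\vr)\Div\vu}-\Ov{b(\vr)}\,\Div\vu\big)\ge\Cov(p_m,b)-\Cov(p_b,b)\quad\mbox{a.e. in }Q_T .
\end{equation}

Put ${\cal D}=\langle z\log z\rangle-\vr\log\vr\ge0$. We claim that
\begin{equation}\label{s5}
\int_{\Omega_\tau}{\cal D}\le\frac1{\Ov\mu}\int_{Q_\tau}\Cov(p_b,z)\quad\mbox{for a.a. }\tau .
\end{equation}
In (II), the approximations inherit from the Galerkin level the inequality
\[
\Big[\int_{\Omega_t}\vr_n\log\vr_n\Big]_0^\tau+\int_{Q_\tau}\vr_n\Div\vu_n\le0 .
\]
By (E), the limit satisfies it with equality. Subtracting and using \eqref{s4} gives \eqref{s5}.

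In (III), \eqref{split} implies $\Cov(p_m,T_k)\ge c\langle|T_k-\Ov{T_k}|^{\gamma+1}\rangle$. The integrals over $Q_T$ of the other terms in \eqref{s4} are at most $c\big(\int\langle|T_k-\Ov{T_k}|^2\rangle\big)^{1/2}$. Hence $\int\langle|T_k-\Ov{T_k}|^{\gamma+1}\rangle\le c$ uniformly in $k$. By Fatou's lemma,
\begin{equation}\label{s6}
\sup_k\limsup_{n\to\infty}\int_{Q_T}|T_k(\vr_n)-T_k(\vr)|^{\gamma+1}\le\int_{Q_T}\langle|z-\vr|^{\gamma+1}\rangle<\infty .
\end{equation}

We now use \cite[Proposition 6.3]{F}. It states that the weak limit of renormalized solutions of the continuity equation, bounded in $L^\infty L^\gamma\times L^2H^1$ with $\gamma>6/5$, is renormalized if the left-hand side of \eqref{s6} is finite for an exponent larger than $2$. We apply it in a large ball, after extending $(\vr_n,\vu_n)$ by $(\vr_{0,\delta},0)$ for $t<0$. This gives \eqref{m1}.

The function $L_k(z)=z\int_1^zT_k(s)s^{-2}ds$ is linear up to a bounded term, so by approximation it is admissible in the renormalized equations. Subtracting them and using \eqref{s4}, we get
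\[
\int_{\Omega_\tau}\big(\Ov{L_k}-L_k(\vr)\big)\le\int_{Q_\tau}\big(T_k(\vr)-\Ov{T_k}\big)\Div\vu+\frac1{\Ov\mu}\Cov(p_b,T_k).
\]
The difference $T_k(\vr)-\Ov{T_k}$ tends to zero a.e. and is dominated by $\langle|z-\vr|\rangle\in L^2(Q_T)$. Letting $k\to\infty$ proves \eqref{s5}.

Finally, the explicit form of $p_b$ gives, for $\vr>0$,
\[
\big(p_b(z)-p_b(\vr)\big)(z-\vr)\le\frac{c\,(z-\vr)^2}{1+z+\vr}\le c(\sqrt z-\sqrt\vr)^2\le c\Big(z\log\frac z\vr-z+\vr\Big).
\]
Thus $\Cov(p_b,z)\le c{\cal D}$. By \eqref{s5} and Gronwall's lemma, ${\cal D}=0$. So in all three cases
\begin{equation}\label{s7}
\vr_n\to\vr\ \mbox{ a.e. in }Q_T,\qquad\vt_np_\vt(\vr_n)\to\vt p_\vt(\vr)\ \mbox{ in }L^2(Q_T),
\end{equation}
and the pressures converge in $L^1(Q_T)$.

\subsection{Galerkin limit and vanishing artificial diffusion}

In (I) we also need the strong convergence of $\nabla\vr_n$. The approximations satisfy
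\[
\Big[\int_{\Omega_t}\vr^2\Big]_0^T+2\ep\int_{Q_T}|\nabla\vr|^2=-\int_{Q_T}\vr^2\Div\vu .
\]
So does the limit, since $\vJ\in L^2(Q_T)$. As $\vr_n\to\vr$ in $L^4$, weak lower semicontinuity forces $\nabla\vr_n\to\nabla\vr$ in $L^2(Q_T)$. In (II), $\ep\nabla\vr_n\to0$ in $L^2(Q_T)$ by \eqref{p7}.

With \eqref{s2}, \eqref{s3} and \eqref{s7} we can now pass to the limit in \eqref{p1} and \eqref{p2}. In (I), the finite sums $\sum\psi_k(t){\bf w}_k$ are dense in $C^1$ among tangential test functions.

In \eqref{p4} the temperature converges a.e. in $Q_T$. The two quadratic terms are weakly lower semicontinuous, because $\sqrt{h(\vt_n)}\nabla\vu_n$ and $\sqrt{-h'\kappa}(\vt_n)\nabla\vt_n$ converge weakly in $L^2$ to their counterparts. The other terms converge. In \eqref{p5}, integrated against a nonnegative function of $\tau$, the right-hand side converges and the left-hand side is lower semicontinuous.

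Thus (I) produces an $(\ep,\delta)$-solution, and (II) produces a $(0,\delta)$-solution.

\subsection{Vanishing artificial pressure}

For (III) we have already proved \eqref{m1}. Equation \eqref{m2} follows from \eqref{s2}, \eqref{s7} and Lemma \ref{pressure}. Inserting the first identity of \eqref{p8} into \eqref{p5} replaces $P_m$ by $P_e$ and removes the term $p_b\Div\vu$. We then get \eqref{m4} from \eqref{s2}, \eqref{s3}, \eqref{s7} and Fatou's lemma.

On $\{\vr>0\}$, the function $Q(\vt)$ coincides with the weak limit of $Q(\vt_n)$ in $L^2H^1$. Hence $\vr Q(\vt)\in L^2L^{6\gamma/(6+\gamma)}$. By (C) and \eqref{k6}, also
\begin{equation}\label{s8}
\int_{Q_T}\vr_n|\vu_n|Q(\vt_n)\le c,\qquad\vr|\vu|Q(\vt)\in L^1(Q_T).
\end{equation}

\subsubsection{Thermal energy inequality}

It remains to define $\vt$ on the vacuum set and to prove \eqref{m3}. We use the method of \cite[Section 7.5]{F}. We first show that
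\begin{equation}\label{s9}
\int_{Q_T}\K(\vt_n)\le c .
\end{equation}
Omit the index $n$, and let $m(t)$ be the mean value of $T_1(\vr)$ over $\Omega_t$. By mass conservation and \eqref{p6}, $m(t)\ge c>0$. Let $\psi$ solve
\[
\Delta\psi=m(t)-T_1(\vr)\ \mbox{ in }\Omega_t,\qquad\nabla\psi\cdot\vn=0\ \mbox{ on }\Gamma_t,\qquad\int_{\Omega_t}\psi=0 .
\]
By elliptic regularity, $\psi$ and $\nabla\psi$ are uniformly bounded.

Differentiate the weak form of this problem in time, with test functions transported by $\vV$, and use the renormalized equation for $T_1(\vr)$. We find that $\dot\psi=\partial_t\psi+\vV\cdot\nabla\psi$ has bounded mean value and satisfies
\[
\int_{\Omega_t}\nabla\dot\psi\cdot\nabla\phi=\int_{\Omega_t}{\bf F}\cdot\nabla\phi+F_0\phi,\qquad\|{\bf F}\|_{L^6}+\|F_0\|_{L^2}\le c(1+\|\vu\|_{H^1}),
\]
for all $\phi\in H^1(\Omega_t)$. By Stampacchia's estimate, $\partial_t\psi$ is bounded in $L^2L^\infty$.

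After mollification we may therefore use $\varphi=\theta(t)(\psi+\sup|\psi|)$ in \eqref{p4}, with $\theta$ decreasing from $1$ to $0$ and $h=h_k$. By \eqref{p6}, \eqref{p11} and \eqref{s8}, we obtain $\int\theta\,\K_{h_k}(\vt)\Delta\psi\le c$. Letting $\theta\uparrow1$ and $k\to\infty$ gives
\[
c\int_{Q_T}\K(\vt)\le C+\int_{Q_T}T_1(\vr)\K(\vt)\le C+C\int_{Q_T}(\vr\vt)^{1/2}(1+\vt)^{\alpha+1/2}.
\]
The first factor in the last integral is bounded in $L^\infty L^2$, and the second in $L^1L^3$ by \eqref{p11}. This proves \eqref{s9}.

The weak limits $\Ov{\K_{h_k}}$ increase with $k$ to a function $\Ov\K\in L^1(Q_T)$. By \eqref{s3}, $\Ov\K=\K(\vt)$ on $\{\vr>0\}$. We define $\vt=\K^{-1}(\Ov\K)$ on all of $Q_T$. This changes none of the terms treated so far, since they vanish with $\vr$.

We have $\Ov\K\ge k_1\Ov{\min\{\vt,1\}}$, and $(\log s)^2$ is convex on $(0,1]$. Hence Lemma \ref{energy} and $\K(\vt)\in L^1$ imply $\vt>0$ a.e. and $\log\vt\in L^2(Q_T)$.

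Now take $\varphi$ as in \eqref{m3} and $h=h_k$ in \eqref{p4}. Drop the nonnegative term with $h'$, and integrate by parts to obtain $\K_{h_k}\Delta\varphi$. For the dissipation use
\[
h_k(\vt_n)\,\St_\delta(\nabla\vu_n):\nabla\vu_n\ge h_k(\vt_n)\,\St(\nabla\vu):(2\nabla\vu_n-\nabla\vu).
\]
Since $|\{\vt_n>k\}|\le c/k$, the integral of the right-hand side against $\varphi$ tends to $\int\St:\nabla\vu\,\varphi$ as $n\to\infty$, up to an error that vanishes as $k\to\infty$. For fixed $k$, the remaining terms converge by \eqref{s3} and \eqref{s7}, because $Q_{h_k}$ and $\K_{h_k}$ are bounded.

Finally we let $k\to\infty$, using dominated convergence together with \eqref{s8} and $\Ov\K\in L^1(Q_T)$. This gives \eqref{m3} and completes the proof of Theorem \ref{main}. \qed

\section{Discussion}\label{d}

The theorem covers $p=\vr^\gamma+\vt\vr^{\gamma/3}$ with constant specific heat for $5/4<\gamma\le3$ and every $\alpha\ge7/3$. The value $\alpha=2$ is allowed when $\gamma\ge4/3$. Boyle's law $p_\vt=\vr$ with constant specific heat is covered for $\gamma>2$ and large $\alpha$, whereas \cite{KMNW} needs $\gamma\ge3$. For $\gamma\le2$ our estimates do not give $\vr\vt\in L^2$, so Boyle's law is not included there.

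The choice $p_\vt\equiv0$ gives renormalized weak solutions of the barotropic system with Navier slip, in fixed or moving domains, for $\gamma>5/4$. Subtracting \eqref{m3}, with $\varphi=\varphi(t)$, from \eqref{m4} yields the usual energy inequality with viscous dissipation.

The natural goal is the full range $\gamma>1$, and we do not reach it. Nor do we reach the exponent $9/8$ obtained in \cite{LZ} for barotropic flows without a boundary. The restriction $\gamma>5/4$ is essential only in Step 4 of the proof of Proposition \ref{kinetic}; the compactness arguments use $\gamma>6/5$.

A heuristic computation indicates why this step stops at $5/4$. A lump of radius $r$, mass $r$ and speed $r^{-1/2}$ has kinetic energy and viscous dissipation of order one. During unit time its own contribution to \eqref{k2}, with $s$ near $2$, is about $r^{5/2-2\gamma}$. Lemma \ref{tensor} excludes such lumps exactly when $\gamma>5/4$. We do not claim that this exponent is optimal for the equations.

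\end{document}
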